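# A scalar solvability criterion for fractional heat equations, and dilation-critical singularities for all monotone nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\ge0$ be any continuous nondecreasing function. We prove that $\partial_tu+(-\Delta)^{\theta/2}u=f(u)$ with radially nonincreasing data is solvable if and only if a scalar integral equation is, up to a dilation depending only on $N$ and $\theta$. We deduce that a dilation-critical singularity exists if and only if $\int_1^\infty f(s)s^{-2-\theta/N}\,ds=\infty$, and we construct one. We also remove the convexity, smoothness and limit hypotheses from the nonexistence theorem of Fujishima, Hisa, Ishige and Laister, and determine exactly when their singular profile is dilation-critical.

## 1. Introduction

Throughout, $N\ge1$, $0<\theta\le2$, $\alpha=N/\theta$, and $f:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing. For $\lambda>0$ consider
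$$\partial_tu+(-\Delta)^{\theta/2}u=\lambda f(u)\ \text{ in }\mathbb R^N\times(0,T),\qquad u(0)=\mu\ge0.\tag{P$_\lambda$}$$
Let $S(t)$ be the fractional heat semigroup and $\Gamma$ its kernel. As in [1], a *solution* is a measurable, a.e. finite $u\ge0$ satisfying
$$u(t)=S(t)\mu+\lambda\int_0^tS(t-s)f(u(s))\,ds\quad\text{a.e.}\tag{1.1}$$
Call $\mu$ *admissible* if (P$_1$) has a solution for some $T>0$.

Let $\mathcal B$ be the set of nonnegative measurable functions that are bounded outside every neighbourhood of $0$. Following [1], $\mu\in\mathcal B\cap L^1_{\rm loc}$ is a *dilation-critical singularity* (DCS) if $\mu(\cdot/r)$ is admissible for every $r<1$ and for no $r>1$. Put $F(u)=\int_u^\infty ds/f(s)$ and $G=1/F$.

### Known results

**Theorem A** (Fujishima, Hisa, Ishige and Laister [1]). *Suppose that $f>0$ on $(0,\infty)$, $f$ is eventually $C^1$, $F<\infty$, and the finite limit $q_f=\lim_{u\to\infty}f'(u)F(u)$ exists.*

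*(a) If $f$ is eventually convex, there is $\gamma=\gamma(N,\theta,f)$ such that no $\mu$ with $G(\mu)\ge\gamma|x|^{-\theta}$ near $0$ is admissible.*

*(b) If $q_f<1+\alpha$ (the supercritical case), there is $\varepsilon>0$ such that every $\mu\in\mathcal B$ with $G(\mu)\le\varepsilon|x|^{-\theta}$ near $0$ is admissible.*

*Under all these hypotheses there is a DCS equal to $F^{-1}(c|x|^\theta)$ near $0$, for some $c>0$.*

To my knowledge this is the most general existence theorem for a DCS. The closest other results are as follows.

- Optimal singularities are known for $f=u^p$ [2] and for $f\asymp u^p(\log u)^q$ [3], including the critical exponent $p=1+\theta/N$.
- Integrability thresholds assuming that $q_f$ exists are in [4, 5, 6]. For $\theta=2$, [6] also treats $q_f=1+\alpha$ under further conditions. The monotone $f$ for which all $L^r$ data are admissible are characterised in [7], for $\theta=2$.
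- Rapidly growing $f$ are studied in Orlicz spaces in [8, 9]. For a class of convex, rapidly growing $f$, [9] proves Theorem A(a) with a constant depending only on $N,\theta$.
- For $\theta=2$ and a class of exponential nonlinearities, [10] shows that a singular steady state is the exact threshold.
- Baras and Pierre [11] give a dual solvability criterion for convex nonlinearities, quantified over all test functions. For powers and $\theta=2$, [12] gives a capacitary criterion for global solvability.

### New results

Let $\mathcal R$ be the set of nonnegative, radially nonincreasing, locally integrable functions. For $\mu\in\mathcal R$ put $\ell(t)=[S(t)\mu](0)=\|S(t)\mu\|_\infty$. Consider the scalar equation
$$U=\ell+\lambda\,H[f(U)]\ \text{ on }(0,T),\qquad\text{where } Hg(t)=\int_0^t(s/t)^\alpha g(s)\,ds.\tag{O$_\lambda$}$$
It is the integrated form of the ODE $U'=\lambda f(U)+\ell'-\alpha(U-\ell)/t$.

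**Theorem 1.** *There is $c_0=c_0(N,\theta)>0$ such that the following hold for every $f$, $\mu\in\mathcal R$, $\lambda>0$ and $T\in(0,\infty]$.*

*(i) If* (P$_\lambda$) *has a solution on $(0,T)$, then so does* (O$_{c_0\lambda}$).

*(ii) If* (O$_\lambda$) *has a solution $U$ on $(0,T)$, then* (P$_{c_0\lambda}$) *has a solution on $(0,T)$ with $u(x,t)\le U(t/2)$.*

When $\int^\infty ds/f<\infty$, fix $u_0$ with $f(u_0)>0$ and put $t_0=F(u_0)$. Let $h=F^{-1}$ on $(0,t_0]$ and $h=u_0$ on $[t_0,\infty)$. Define
$$f_\theta(u)=f(u)\ \text{ if }\theta=2,\qquad f_\theta(u)=\int_{u_0}^uG(s)\,ds\ \text{ if }\theta<2 .$$

**Theorem 2.** *Assume only that $\int^\infty ds/f(s)<\infty$.*

*(a) There is $\gamma=\gamma(N,\theta)$, independent of $f$, such that no $\mu$ with $G(\mu)\ge\gamma|x|^{-\theta}$ near $0$ is admissible.*

*(b) The datum $h(|x|^\theta/\varepsilon)$ is admissible for some $\varepsilon>0$ if and only if*
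$$\limsup_{u\to\infty}\frac1{f_\theta(u)F(u)^{\alpha+1}}\int_u^\infty F(s)^\alpha\,ds<\infty.\tag{SC}$$
*In that case a dilate of $h(|x|^\theta)$ is a DCS, and the conclusion of Theorem A(b) holds with $u\in L^\infty_{\rm loc}((0,T);L^\infty)$.*

*(c) If $f$ is eventually $C^1$ and $\limsup_{u\to\infty} f'F<1+\alpha$, then* (SC) *holds. If the finite limit $q_f$ exists, then* (SC) *is equivalent to $q_f<1+\alpha$.*

Condition (SC) can fail even when $f(u)\ge e^{u/2}$ (Section 4.3). The next theorem decides the existence of a DCS for every $f$.

**Theorem 3.** *A DCS exists if and only if*
$$\int_1^\infty f(s)\,s^{-2-\theta/N}\,ds=\infty.\tag{D}$$
*More precisely, assume* (D). *Let $\tilde f$ be nondecreasing and locally Lipschitz, with $\tilde f\asymp f$ at infinity. Then on some interval $(0,t_1]$ there is a solution of*
$$tW''+(\alpha+1)W'+\tilde f(W)=0,\qquad W(0+)=\infty,\qquad \lim_{t\to0}t^{\alpha+1}W'(t)=0.\tag{1.2}$$
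*For any such $W$, put*
$$m=W+tW'/\alpha\ \text{ if }\theta=2,\qquad m=W+tW'/\alpha+t\tilde f(W)/\alpha\ \text{ if }\theta<2.$$
*Every $\mu\in\mathcal B$ equal to $m(|x|^\theta)$ near $0$ has exactly one dilate that is a DCS.*

Such an $\tilde f$ always exists, by piecewise linear interpolation. For doubling $f$ there is an explicit profile, which covers the critical and supercritical cases at once.

**Corollary 4.** *Assume* (D), *and that $f(2u)\le Cf(u)$ for large $u$. Put $\Phi(u)=\int_1^uf(s)s^{-2-\theta/N}ds$. For $t\le t_1$ small, define $V(t)$ by $V^{\theta/N}\Phi(V)=1/t$. Then every $\mu\in\mathcal B$ with*
$$\mu(x)\asymp\int_{|x|^\theta}^{t_1}f(V(s))\,ds\qquad(x\to0)$$
*has exactly one dilate that is a DCS. If $f$ is regularly varying, the right side is comparable to $|x|^\theta f(V(|x|^\theta))$.*

For $f=u^{1+\theta/N}L(u)$ with $L$ slowly varying, the profile is $|x|^{-N}L(V)\Phi(V)^{-\alpha-1}$, where $V=V(|x|^\theta)$. Logarithmic $L$ gives the critical profiles of [2, 3]. The choice $L(u)=e^{\sqrt{\log u}}$, which lies outside [1, 2, 3], gives
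$$|x|^{-N}\,\big|\log|x|\big|^{-(\alpha+1)/2}\exp\Big(-\alpha\sqrt{N\,\big|\log|x|\big|}\Big).$$

The constants $c_0,\gamma,\varepsilon$ are not claimed to be optimal.

## 2. Preliminaries

**Supersolutions.** A supersolution of (P$_\lambda$) or (O$_\lambda$) is a nonnegative, measurable, a.e. finite function satisfying the integral equation with "$\ge$". Monotone iteration from $0$ produces a solution below any supersolution (cf. [1, Lemma 2.2]). For (O$_\lambda$), the function $t^\alpha H[f(U)]$ is nondecreasing and a.e. finite, hence finite everywhere. So solutions of (O$_\lambda$) are continuous, and therefore $C^1$.

Let $\Lambda(\mu)\in[0,\infty]$ be the supremum of those $\lambda$ for which (P$_\lambda$) is solvable for some $T>0$, with $\sup\emptyset=0$. By comparison, (P$_\lambda$) is locally solvable for every $\lambda<\Lambda(\mu)$, and $\Lambda$ is nonincreasing in $\mu$. The scaling $u(x/r,t/r^\theta)$ gives
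$$\Lambda(\mu(\cdot/r))=r^{-\theta}\Lambda(\mu).\tag{2.1}$$
Thus $\mu\in\mathcal B\cap L^1_{\rm loc}$ has a dilate that is a DCS if and only if $0<\Lambda(\mu)<\infty$. That dilate is then unique.

**The kernel.** The kernel $\Gamma(x,t)=t^{-\alpha}\Gamma(t^{-1/\theta}x,1)$ is positive, continuous, radially nonincreasing and of mass $1$. Hence
$$\Gamma(x,t)\le C\max(t,|x|^\theta)^{-\alpha}.\tag{2.2}$$
It is Gaussian for $\theta=2$, and $\Gamma(x,1)\asymp(1+|x|)^{-N-\theta}$ for $\theta<2$. The semigroup preserves $\mathcal R$.

Let $\chi_b$ be the indicator of $\{|x|^\theta\le b\}$, let $e$ be a unit vector, and put
$$\kappa(\sigma)=[S(1)\chi_\sigma](0),\qquad j(\sigma)=\sigma\kappa'(\sigma)=\alpha|B_1|\,\sigma^\alpha\,\Gamma(\sigma^{1/\theta}e,1),$$
with $\kappa(\infty)=1$ and $j(\infty)=0$. The properties of $\Gamma$ give the following, with constants depending only on $N,\theta$.

**(K1)** The function $\sigma^{-\alpha}j(\sigma)$ is nonincreasing. Hence $j\le\alpha\kappa$, and $\sigma^{-\alpha}\kappa(\sigma)$ is nonincreasing. On $(0,1]$ we have $j\asymp\kappa\asymp\sigma^\alpha$.

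**(K2)** For $1\le\sigma\le\sigma'$ we have $\sigma'j(\sigma')\le C\sigma j(\sigma)$. Hence $1-\kappa(\sigma)\le Cj(\sigma)$ for $\sigma\ge1$, and $1-\kappa(\sigma)\le C_1/\sigma$ for all $\sigma>0$.

Write $\mu\in\mathcal R$ as $m(|x|^\theta)$ with $m$ left-continuous. Then $m(\rho)=\nu([\rho,\infty])$ for a measure $\nu$ on $(0,\infty]$, and
$$\mu=\int\chi_b\,d\nu(b),\qquad \ell(t)=\int\kappa(b/t)\,d\nu(b),\qquad J(t):=-t\ell'(t)=\int j(b/t)\,d\nu(b).$$
By (K1), $t^\alpha J(t)$ is nondecreasing. Therefore
$$J(t/2)\le2^\alpha J(t),\qquad \ell(t)-\ell(2t)\ge cJ(t).\tag{2.3}$$

## 3. Proof of Theorem 1

In Sections 3.1 and 3.2 all constants depend only on $N$ and $\theta$.

### 3.1. From the PDE to the scalar equation

For convex $f$, lower bounds of this type classically come from Jensen's inequality (cf. Sugitani [13]). We use infima over balls instead. The radii of the balls jump dyadically, and the clock jumps with them, so that the solution has time to spread.

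Replace $u$ by the right side of (1.1), and set $f(\infty)=\sup f$. Then (1.1) holds everywhere, and $u$ is lower semicontinuous by Fatou's lemma.

For $2^k\le t<2^{k+1}$, $k\in\mathbb Z$, write $t^*=2^k$. For a small $\eta\in(0,2^{-\theta-1}]$ put
$$\tau(t)=\eta(t+t^*),\qquad E_t=\{|x|^\theta\le\eta t^*\},\qquad \bar U(t)=\inf_{E_t}u(\cdot,\tau(t)).$$
The function $\tau$ is strictly increasing, $\tau'=\eta$ a.e., and $\tau(t)\le2\eta t<t$. The function $\bar U$ is measurable and a.e. finite on $(0,T)$.

*Claim 1. If $\eta$ is small enough, then $S(\tau(t))\mu\ge\ell(t)$ on $E_t$.*

Let $x\in E_t$ and $\tau=\tau(t)$, so that $|x|^\theta\le\tau$. If $b\le2^\theta\tau$, then for small $\eta$, by (K1),
$$[S(\tau)\chi_b](x)\ge c(b/\tau)^\alpha\ge c(2\eta)^{-\alpha}(b/t)^\alpha\ge\kappa(b/t).$$
If $b>2^\theta\tau$, the support of $\chi_b$ contains $B(x,b^{1/\theta}/2)$. So $[S(\tau)\chi_b](x)\ge\kappa(2^{-\theta}b/\tau)\ge\kappa(b/t)$. Integrating against $\nu$ proves the claim.

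*Claim 2. For $0<s<t$ we have $S(\tau(t)-\tau(s))\mathbf 1_{E_s}\ge c(s/t)^\alpha$ on $E_t$.*

Put $\sigma=\tau(t)-\tau(s)$ and $R^\theta=\eta t^*$, and let $x\in E_t$.

If $s^*=t^*$, then $E_s=E_t$ and $\sigma\le R^\theta$. So $x$ lies in a closed ball of radius $\sigma^{1/\theta}/2$ contained in $E_s$. On that ball $\Gamma(x-\cdot,\sigma)\ge c\sigma^{-\alpha}$, which gives the claim.

If $s^*<t^*$, then $\tau(s)\le\frac32R^\theta$ and $2R^\theta\le\tau(t)\le3R^\theta$. Thus $\sigma\asymp R^\theta$, and $\Gamma(x-\cdot,\sigma)\ge cR^{-N}$ on $E_s$. Since $|E_s|\ge c(s/t)^\alpha R^N$, the claim follows.

Now evaluate (1.1) at $(x,\tau(t))$ with $x\in E_t$, and keep only the times $\tau(s)$, $0<s<t$, in the integral. Since $f(u(\cdot,\tau(s)))\ge f(\bar U(s))\mathbf 1_{E_s}$, the two claims give
$$\bar U\ge\ell+c\eta\lambda\,H[f(\bar U)].$$
So $\bar U$ is a supersolution of (O$_{c\eta\lambda}$). This proves (i).

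### 3.2. From the scalar equation to the PDE

Absorbing $\lambda$ into $f$, we may assume $\lambda=1$. Put $g=f(U)$ and $z=Hg$. Then
$$U=\ell+z,\qquad tU'=tg-\alpha z-J.\tag{3.1}$$
Note that $U$ need not be monotone. For $0<r\le\rho$ define
$$\ell_\rho(r)=\int_{b<\rho}\kappa(b/r)\,d\nu(b),\qquad J_\rho(r)=\int_{b\ge\rho}j(b/r)\,d\nu(b).$$
By (K1) and (K2),
$$J(r)\le\alpha\ell_\rho(r)+J_\rho(r),\qquad \ell(r)\ge m(\rho)+\ell_\rho(r)-CJ_\rho(r),\tag{3.2}$$
$$J_\rho(r)/r\le CJ_\rho(t)/t\qquad(r\le t\le\rho),\tag{3.3}$$
$$\int_0^r\rho^{\alpha-1}J_\rho(\rho)\,d\rho\le Cr^\alpha J(r).\tag{3.4}$$
To check (3.4), it suffices by Fubini to bound $\int_0^{\min(r,b)}\rho^{\alpha-1}j(b/\rho)\,d\rho$ by $Cr^\alpha j(b/r)$. For $b\le r$ the integral is at most $b^\alpha\le Cr^\alpha j(b/r)$. For $b>r$ use $j(b/\rho)\le Cj(b/r)$.

Put $\rho(x)=\delta|x|^\theta$, where $\delta^\alpha=\kappa(1)/4$. Let $\mathcal K$ be the set of measurable $v\ge0$ on $\mathbb R^N\times(0,T)$ that satisfy, at every point,

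- **(I)** $v(x,t)\le U(t)$;
- **(II)** $v(x,t)\le m(\rho)+\frac12\big(\ell_\rho(r)+z(r)\big)+J_\rho(r)$ whenever $t\le r\le\rho=\rho(x)$ and $r<T$.

We show that, for a small $\epsilon=\epsilon(N,\theta)$, the set $\mathcal K$ is invariant under
$$\mathcal Tv(t)=S(2t)\mu+\epsilon Dv(t),\qquad Dv(t)=\int_0^tS(2t-2s)f(v(s))\,ds.$$

**Step 1.** *If $v\in\mathcal K$, $s\le t\le\rho=\rho(y)$ and $t<T$, then*
$$f(v(y,s))\le\min_{[s,t]}g+CJ_\rho(t)/t.\tag{3.5}$$

Let $a=v(y,s)$. If $a\le U$ on $[s,t]$, there is nothing to prove. Otherwise choose $t'\in(s,t]$ with $U(t')<a$. Since $U(s)\ge a$ by (I), there is a last point $r\in[s,t')$ with $U(r)=a$. At this point $U'(r)\le0$ and $g(r)=f(a)$.

By (3.2) and (II),
$$m(\rho)+\ell_\rho(r)+z(r)-CJ_\rho(r)\le U(r)=a\le m(\rho)+\tfrac12\big(\ell_\rho(r)+z(r)\big)+J_\rho(r).$$
Hence $\ell_\rho(r)+z(r)\le CJ_\rho(r)$. Since $U'(r)\le0$, (3.1) and (3.2) give
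$$rf(a)\le\alpha\big(z(r)+\ell_\rho(r)\big)+J_\rho(r)\le CJ_\rho(r).$$
Now (3.3) gives (3.5).

**Step 2.** *Let $v\in\mathcal K$ and $r<T$. If either $r=t$ or $t\le r\le\rho(x)$, then*
$$Dv(x,t)\le C\big(z(r)+J(r)\big).\tag{3.6}$$

We cover the domain of integration $\{(y,s):0<s<t\}$ by three regions.

*Region 1: $b(y,s):=\max(s,\rho(y))\le r/2$.* If $r=t$, then $2t-2s\ge r$. If $r\le\rho(x)$, then $|y|\le2^{-1/\theta}|x|$, so $|x-y|^\theta\ge cr$. In both cases (2.2) gives $\Gamma(x-y,2t-2s)\le Cr^{-\alpha}$. Moreover
$$f(v(y,s))\le g(b)+CJ_b(b)/b,$$
by (I) if $b=s$, and by (3.5) on the interval $[s,b]$ if $b=\rho(y)$. The set $\{b(y,s)\le\beta\}$ has measure $C\beta^{\alpha+1}$. By (3.4), this region therefore contributes at most
$$Cr^{-\alpha}\int_0^r\big(b^\alpha g(b)+b^{\alpha-1}J_b(b)\big)\,db\le C\big(z(r)+J(r)\big).$$

*Region 2: $s\ge r/4$.* By (I), the contribution is at most $\int_{r/4}^rg\le4^\alpha z(r)$.

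*Region 3: $s<r/4$ and $\rho(y)>r/2$.* By (3.5) on $[s,r/2]$ and by (2.3),
$$f(v(y,s))\le\min_{[r/4,r/2]}g+CJ(r/2)/r\le C\big(z(r)+J(r)\big)/r.$$
The time interval has length at most $r/4$. This proves (3.6).

**Step 3: invariance.** Let $v\in\mathcal K$. By (3.6) with $r=t$ and by (2.3),
$$\mathcal Tv(x,t)\le\ell(t)-cJ(t)+C\epsilon\big(z(t)+J(t)\big)\le U(t)$$
for small $\epsilon$. This is (I).

For (II), let $t\le r\le\rho=\rho(x)$ with $r<T$. The function $S(2t)\chi_b$ is radially nonincreasing and has integral $|B_1|b^\alpha$. So for $b<\rho$, by (K1),
$$[S(2t)\chi_b](x)\le\frac{b^\alpha}{|x|^N}=\frac{\kappa(1)}4\Big(\frac b\rho\Big)^\alpha\le\frac14\kappa(b/\rho)\le\frac14\kappa(b/r).$$
For $b\ge\rho$ we use the bound $1$. Together with (3.6) and (3.2), this gives
$$\mathcal Tv(x,t)\le m(\rho)+\tfrac14\ell_\rho(r)+C\epsilon\big(z(r)+\ell_\rho(r)+J_\rho(r)\big).$$
For small $\epsilon$ this implies (II).

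Since $0\in\mathcal K$, the iterates $\mathcal T^n0$ increase to a fixed point $v\le U$. Then $u(x,t)=v(x,t/2)$ solves (P$_{\epsilon/2}$) on $(0,2T)$. Taking $c_0=\min(c\eta,\epsilon/2)$ completes the proof of Theorem 1. ∎

### 3.3. Localisation

**Lemma 5.** *Let $f$ and $\mu_0\in\mathcal R$ be unbounded, and put $c_1=c_0^2/2$.*

*(a) If $\mu\ge\mu_0$ near $0$, then $\Lambda(\mu)\le\Lambda(\mu_0)/c_1$.*

*(b) If $\mu\in\mathcal B$ and $\mu\le\mu_0$ near $0$, then* (P$_\lambda$) *has a local solution in $L^\infty_{\rm loc}((0,T);L^\infty)$ for every $\lambda<c_1\Lambda(\mu_0)$.*

*Proof.* Let $\mu_1,\mu_2\in\mathcal R$ both equal $\mu_0$ near $0$. By (K2), the corresponding functions $\ell^{(1)},\ell^{(2)}$ differ by $O(t)$.

Suppose $U$ solves (O$_\lambda$) for $\mu_1$. Then $f(U(t))\to\infty$ as $t\to0$, so $H[f(U)](t)/t\to\infty$. Hence $U\ge\ell^{(2)}+\frac\lambda2H[f(U)]$ for small $t$. By Theorem 1, local solvability of (P$_\lambda$) for $\mu_1$ thus implies that of (P$_{c_1\lambda}$) for $\mu_2$, with a solution in $L^\infty_{\rm loc}((0,T);L^\infty)$.

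For (a), take $\mu_1=\mu_0\chi_b$ with $b$ small, and $\mu_2=\mu_0$. For (b), take $\mu_1=\mu_0$ and $\mu_2=\max(\mu_0,K)$ with $K$ large. Conclude by comparison. ∎

## 4. Proof of Theorem 2

Put $\mu_F=h(|x|^\theta)$. Let $\varphi=f(h)=-h'$ on $(0,t_0]$, and $\varphi=0$ on $(t_0,\infty)$. Then $\varphi$ is nonincreasing, $\int_0^{t_0}\varphi=\infty$, and $\nu=\varphi(s)\,ds+u_0\delta_\infty$. Define
$$I(t)=\int_0^ts^\alpha\varphi(s)\,ds,\qquad A(t)=\begin{cases}\varphi(t),&\theta=2,\\ \int_t^\infty\varphi(s)\,ds/s,&\theta<2.\end{cases}$$
The substitution $t=F(u)$ turns (SC) into
$$I(t)\le Ct^{\alpha+1}A(t)\quad\text{for small }t.\tag{4.1}$$

If $I=\infty$, then $\mu_F\notin L^1_{\rm loc}$ and (SC) fails, so (a) and (b) are immediate. In proving them we may therefore assume $\mu_F\in\mathcal R$. For $a,t>0$,
$$\ell(t)-h(a)=\int_0^a\kappa(s/t)\varphi(s)\,ds-\int_a^\infty\big(1-\kappa(s/t)\big)\varphi(s)\,ds.\tag{4.2}$$

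If (O$_\lambda$) has a local solution $U$, then
$$F(\ell(t))\ge2^{-\alpha-1}\lambda t\quad\text{for small }t.\tag{4.3}$$
Indeed, $y(r)=\ell(t)+2^{-\alpha}\lambda\int_{t/2}^rf(U)$ satisfies $y\le U$ on $[t/2,t]$. Hence $y'\ge2^{-\alpha}\lambda f(y)$ there, and integration gives (4.3).

### 4.1. Part (a)

We select good scales by the classical device of Pólya peaks. Since $\int_0\varphi=\infty$, the function $s^{1/2}\varphi(s)$ is unbounded near $0$. Maximising it over $[1/n,t_0]$ gives arbitrarily small $\sigma$ such that
$$s^{1/2}\varphi(s)\le\sigma^{1/2}\varphi(\sigma)\quad\text{for all }s\ge\sigma.$$
For such $\sigma$ put $\Delta=h(\sigma/2)-h(\sigma)\ge\sigma\varphi(\sigma)/2$. Then
$$\sigma\int_{\sigma/2}^\infty\varphi(s)\frac{ds}s\le2\Delta+2\sigma\varphi(\sigma)\le6\Delta.$$
Take $t=\sigma/(6C_1)$ and $a=\sigma/2$ in (4.2). By (K2), $\ell(t)\ge h(\sigma/2)-\Delta=h(\sigma)$. Thus $F(\ell(t))\le6C_1t$ along a sequence $t\to0$.

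By (4.3) and Theorem 1(i),
$$\Lambda(\mu_F)\le C_2:=6\cdot2^{\alpha+1}C_1/c_0.$$
If $G(\mu)\ge\gamma|x|^{-\theta}$ near $0$, then $\mu\ge\mu_F(\cdot/\gamma^{1/\theta})$ near $0$. Lemma 5(a) and (2.1) give $\Lambda(\mu)\le C_2/(c_1\gamma)$. So $\gamma=2C_2/c_1$ works.

### 4.2. Parts (b) and (c)

We first show that $\Lambda(\mu_F)>0$ if and only if
$$\text{for some }\beta\in(0,\tfrac12],\qquad \ell(t)\le h(\beta t)\ \text{ for all small }t.\tag{4.4}$$
Necessity follows from Theorem 1(i) and (4.3). Conversely, assume (4.4) and put $\bar U(t)=\ell(t/2)$. Then $f(\bar U(s))\le\varphi(\beta s/2)$ for small $s$. By (K1), $t^{-\alpha}I(t)\le CJ(t)$. Using also (2.3), we obtain
$$H[f(\bar U)](t)\le C_\beta t^{-\alpha}I(t/2)\le C_\beta' J(t/2)\le C_\beta''\big(\bar U(t)-\ell(t)\big).$$
So $\bar U$ is a supersolution for small $\lambda$, and Theorem 1(ii) gives $\Lambda(\mu_F)>0$.

Next we show that (4.4) is equivalent to (4.1). Let $X$ and $Y$ be the two integrals in (4.2) with $a=\beta t$, so that (4.4) says $X\le Y$. With constants independent of $\beta\le\frac12$,
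$$X\asymp t^{-\alpha}I(\beta t),\qquad ctA(t)\le Y\le CtA(\beta t).\tag{4.5}$$
The estimate of $X$ is (K1). For $\theta=2$, the upper bound on $Y$ uses $\int_0^\infty(1-\kappa)<\infty$, and the lower bound comes from the interval $(t/2,t)$. For $\theta<2$, use $1-\kappa(\sigma)\asymp\min(1,1/\sigma)$.

If (4.4) holds, (4.5) gives $I(\beta t)\le Ct^{\alpha+1}A(\beta t)$, which is (4.1).

Conversely, assume (4.1) and put $B(t)=\int_0^ts^\alpha A(s)\,ds$. For $\theta=2$ we have $B=I$. For $\theta<2$, Fubini gives $(\alpha+1)B=I+t^{\alpha+1}A$. In either case there is $K$ such that $B\le Kt^{\alpha+1}A=KtB'$ for small $t$. Hence $B(\beta t)\le\beta^{1/K}B(t)$, and
$$I(\beta t)\le(\alpha+1)B(\beta t)\le(\alpha+1)K\beta^{1/K}\,t^{\alpha+1}A(t).$$
For small $\beta$, (4.5) now gives $X\le Y$.

Thus (SC) holds if and only if $\Lambda(\mu_F)>0$. We already know that $\Lambda(\mu_F)<\infty$. Part (b) follows from (2.1) and Lemma 5(b).

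For (c), note that $-t\varphi'(t)/\varphi(t)=(f'F)(h(t))$. If $f'F\le q<1+\alpha$ eventually, then $t^q\varphi$ is nondecreasing near $0$. Hence $I(t)\le Ct^{\alpha+1}\varphi(t)$ and $\varphi(t)\le2^q\varphi(2t)\le CA(t)$, so (4.1) holds.

If instead $q_f\ge1+\alpha$, then $\varphi$ is regularly varying at $0$ with index $-q_f$. Karamata's theorem gives $A\asymp\varphi$, and either $I=\infty$ or $I/(t^{\alpha+1}\varphi)\to\infty$. So (4.1) fails. ∎

### 4.3. Rapid growth does not imply (SC)

Let $s_n=e^{-n^3}$, and on $(0,1]$ define
$$\varphi(t)=\frac1t+\sum_{n\ge1}\frac n{s_n}\Big(1-\frac t{s_n}\Big)_+,\qquad h(t)=\int_t^1\varphi .$$
The function $f=\varphi\circ h^{-1}$ is continuous and increasing, and $F=h^{-1}$. Since $h(t)\le2\log(1/t)$, we have $f(u)\ge e^{u/2}$. But $I(s_n)\ge cn\,s_n^\alpha$ and $A(s_n)\le C/s_n$, so (4.1) fails.

Hence no dilate of the locally integrable profile $h(|x|^\theta)$ is admissible. Theorem 3 still provides a DCS for this $f$.

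## 5. Proofs of Theorem 3 and Corollary 4

Constants may now depend on $f$ and on the data.

### 5.1. Necessity of (D)

This is the $L^1$ supersolution argument of [7]. Suppose that (D) fails, and let $\mu\in\mathcal B\cap L^1_{\rm loc}$. Put $w(t)=S(t)(\mu+1)$. Then $2\le2w\le Mt^{-\alpha}$ for $t\le1$ and some $M$. Since $f(v)/v\le2\int_v^{2v}f(s)s^{-2}ds$,
$$f(2w)\le k(t)\,w,\qquad k(t)=4\int_1^{2Mt^{-\alpha}}f(s)s^{-2}\,ds.$$
By Fubini and the failure of (D), $\int_0^1k<\infty$. As $S(t-s)w(s)=w(t)$, the function $2w$ is a supersolution of (P$_\lambda$) whenever $T\le1$ and $\lambda\int_0^Tk\le1$. Hence $\Lambda(\mu)=\infty$, and there is no DCS.

### 5.2. Existence of a solution of (1.2)

We use the following result.

**Pettey's theorem** [14]. *Every continuous bijection from a connected, locally connected, locally compact space onto $\mathbb R^2$ is a homeomorphism.*

Assume (D), which then holds for $\tilde f$ too. Fix $u_0\ge0$ with $\tilde f(u_0)>0$, and redefine $\tilde f=\tilde f(u_0)$ on $(-\infty,u_0]$. The equation in (1.2) reads
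$$(t^{\alpha+1}W')'=-t^\alpha\tilde f(W).\tag{5.1}$$

For $(\tau,a)\in\mathcal X:=[0,\infty)\times(u_0,\infty)$, let $W_{\tau,a}$ solve
$$W(t)=a-\frac1\alpha\int_\tau^t\big(1-(s/t)^\alpha\big)\tilde f(W(s))\,ds\qquad(t>\tau),$$
with $W=a$ on $[0,\tau]$. The kernel is nonnegative and bounded, and $\tilde f$ is bounded and Lipschitz on each half-line $(-\infty,a]$. So $W_{\tau,a}$ exists globally and is unique. By Gronwall's lemma it depends continuously on $(\tau,a)$, locally uniformly in $t$. It is the solution of (5.1) with $W\to a$ and $t^{\alpha+1}W'\to0$ as $t\downarrow\tau$.

For $t>\tau$ we have $W_{\tau,a}'(t)=-t^{-\alpha-1}\int_\tau^ts^\alpha\tilde f(W_{\tau,a})\,ds<0$. Also $W_{\tau,a}\to-\infty$, because $\tilde f\ge\tilde f(u_0)>0$. So $W_{\tau,a}(R)=u_0$ for exactly one $R$, and
$$\Psi:\mathcal X\to(0,\infty)^2,\qquad \Psi(\tau,a)=\big(R,\,-W_{\tau,a}'(R)\big)$$
is continuous.

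The map $\Psi$ is injective. Indeed, suppose $\Psi(\tau_1,a_1)=\Psi(\tau_2,a_2)$ with $\tau_1\le\tau_2$. By uniqueness for (5.1), the two solutions agree on $(\tau_2,R]$. If $\tau_1<\tau_2$, their right derivatives at $\tau_2$ would be negative and zero respectively, which is impossible. So $\tau_1=\tau_2$, and then $a_1=a_2$.

The space $\mathcal X$ is homeomorphic to a closed half-plane, hence not to $\mathbb R^2$. By Pettey's theorem, $\Psi$ is not surjective. Choose $(R,p)\in(0,\infty)^2$ outside its range, and solve (5.1) backwards from $W(R)=u_0$, $W'(R)=-p$. Let $(\tau,R]$ be the maximal interval on which $W$ exists with $W'<0$. On it, $Q=-t^{\alpha+1}W'$ is positive and increasing.

- If $\tau>0$, then $W'$ is bounded and $W$ extends past $\tau$. Maximality forces $W'(\tau)=0$, so $(R,p)=\Psi(\tau,W(\tau))$. This is a contradiction, so $\tau=0$.
- If $Q(0+)>0$, then $W\ge ct^{-\alpha}$ near $0$, and (5.1) gives $\int_0t^\alpha\tilde f(ct^{-\alpha})\,dt<\infty$. The substitution $s=ct^{-\alpha}$ contradicts (D). So $Q(0+)=0$.
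- If $W(0+)<\infty$, then $(R,p)=\Psi(0,W(0+))$, again a contradiction.

Thus $W$ solves (1.2).

### 5.3. From $W$ to a critical profile

If $W$ solves (1.2), then near $0$ the function $g=\tilde f(W)$ is nonincreasing and $-tW'=Hg$. In view of (2.1), the next proposition therefore completes the proof of Theorem 3.

**Proposition 6.** *Let $f$ be unbounded. Let $g>0$ be continuous and nonincreasing on $(0,t_1]$, and let $W\in C^1(0,t_1]$ satisfy*
$$-tW'=Hg,\qquad W(0+)=\infty,\qquad M^{-1}g\le f(W)\le Mg.$$
*Put $m_0=W+tW'/\alpha$. Let $m=m_0$ if $\theta=2$, and $m=m_0+tg/\alpha$ if $\theta<2$. Then every $\mu\in\mathcal B$ equal to $m(|x|^\theta)$ near $0$ is locally integrable and has $0<\Lambda(\mu)<\infty$.*

*Proof.* Put $z=Hg$. Then $t^\alpha z$ is nondecreasing, and $|W'|=z/t=\int_0^1s^\alpha g(ts)\,ds$ is nonincreasing. Also
$$H[g(\beta\,\cdot)](t)=z(\beta t)/\beta\qquad(\beta>0,\ \beta t\le t_1).\tag{5.2}$$

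**Step 1: $\ell$ lies between two dilates of $W$.** From $m_0=W-z/\alpha$ we get $m_0'=-g/\alpha$. By Fubini, $\int_0^{t_1}g\ge\alpha\int_0^{t_1}z(t)\,dt/t=\infty$. Hence $m_0(0+)=\infty$, and after decreasing $t_1$ we have $a:=m_0(t_1)>0$.

Write $g(t)=\pi([t,t_1])$ for a measure $\pi$ on $(0,t_1]$. Using $m_0=a+\frac1\alpha\int_t^{t_1}g$ and $W=m_0+z/\alpha$, we find for $t\le t_1$ that
$$m(t)=a+\frac1\alpha\int b\,w(t/b)\,d\pi(b),\qquad W(t)=a+\frac1\alpha\int b\,\psi(t/b)\,d\pi(b).\tag{5.3}$$
Here $w(s)=(1-s)_+$ if $\theta=2$, $w=\mathbf 1_{[0,1]}$ if $\theta<2$, and
$$\psi(s)=1-\frac{\alpha s}{\alpha+1}\quad(s\le1),\qquad\psi(s)=\frac{s^{-\alpha}}{\alpha+1}\quad(s\ge1).$$

Extend $m$ to $(0,\infty)$ by (5.3), and put $\mu_0=m(|x|^\theta)$. Since $\int b^{\alpha+1}d\pi=(\alpha+1)\int_0^{t_1}s^\alpha g<\infty$, the function $\mu_0$ lies in $\mathcal R$. It is unbounded. By Lemma 5 it suffices to show that $0<\Lambda(\mu_0)<\infty$. For this datum,
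$$\ell(t)=a+\frac1\alpha\int b\,\omega(t/b)\,d\pi(b),\qquad\omega(s)=\int w(s|x|^\theta)\,\Gamma(x,1)\,dx.$$

The function $\omega$ is continuous with values in $(0,1)$, and $\omega(s)\asymp s^{-\alpha}$ as $s\to\infty$. Moreover $1-\omega(s)\asymp s$ as $s\to0$. For $\theta<2$ this holds because $\omega(s)=\kappa(1/s)$. For $\theta=2$ it holds because $1-\omega(s)=\int\min(1,s|x|^2)\Gamma(x,1)\,dx$.

It follows that $\psi^{-1}(\omega(s))/s$ lies in $[1/K,K]$ for some $K\ge1$. That is, $\psi(Ks)\le\omega(s)\le\psi(s/K)$ for all $s>0$. Integrating gives
$$W(Kt)\le\ell(t)\le W(t/K)\qquad(0<t\le t_1/K).\tag{5.4}$$

**Step 2: $\Lambda(\mu_0)>0$.** Put $\beta=1/(2K)$ and $\bar U(t)=W(\beta t)$. By (5.4) and (5.2),
$$\bar U(t)-\ell(t)\ge\int_{\beta t}^{2\beta t}z(s)\frac{ds}s\ge cz(\beta t)\ge\frac{c\beta}M\,H[f(\bar U)](t).$$
So $\bar U$ is a scalar supersolution, and Theorem 1(ii) applies.

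**Step 3: $\Lambda(\mu_0)<\infty$.** Let $\lambda\ge2^{\alpha+1}KM$, and suppose $U$ solves (O$_\lambda$) on $(0,T)$, where $T\le t_1/K$. By (5.4), the inequality $U(t)\ge W(\beta t)$ holds on $(0,T)$ with $\beta=K$.

Suppose it holds for some $\beta\le K$. Then (O$_\lambda$), (5.2) and (5.4) give
$$U(t)\ge W(Kt)+\frac\lambda{M\beta}z(\beta t).$$
On the other hand, since $|W'|$ is nonincreasing and $t^\alpha z$ is nondecreasing,
$$W(\beta t/2)-W(Kt)\le Kt\,|W'(\beta t/2)|=\frac{2K}\beta z(\beta t/2)\le\frac{2^{\alpha+1}K}\beta z(\beta t).$$
So the inequality holds with $\beta/2$ in place of $\beta$. By induction $U(t)\ge W(2^{-n}Kt)\to\infty$, a contradiction. Theorem 1(i) now gives $\Lambda(\mu_0)<\infty$. ∎

### 5.4. Proof of Corollary 4

Put $g=f(V)$, which is nonincreasing. The doubling condition gives $u\Phi'(u)\le C\Phi(u)$ for large $u$. From $t=V^{-1/\alpha}\Phi(V)^{-1}$ we obtain
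$$-\frac{dt}t\asymp\frac{dV}V,\qquad t^\alpha V=\Phi(V)^{-\alpha},\qquad t^{\alpha+1}g=V\Phi'(V)\Phi(V)^{-\alpha-1}.$$
Since $\Phi(\infty)=\infty$,
$$t^\alpha Hg(t)\asymp\int_{V(t)}^\infty\Phi'(v)\,\Phi(v)^{-\alpha-1}\,dv=\frac{t^\alpha V(t)}\alpha.$$
Thus $W(t):=1+\int_t^{t_1}Hg(s)\,ds/s$ satisfies $W\asymp V$. By doubling, $f(W)\asymp g$, so Proposition 6 applies. Let $\mu_0=m(|x|^\theta)\in\mathcal R$ be the datum constructed in its proof.

As $t^\alpha V$ is nondecreasing, $V(2t)\ge2^{-\alpha}V(t)$. Doubling then gives $tg(t)\le C\int_t^{2t}g$. Since $m_0'=-g/\alpha$ and $m_0(0+)=\infty$, we conclude that $m(t)\asymp\int_t^{t_1}g$ as $t\to0$.

It remains to allow constant factors. Let $k\ge1$, and let $U$ solve (O$_\lambda$) for an unbounded $\mu_1\in\mathcal R$. By doubling, $kU$ is a supersolution of (O$_{\lambda/C_k}$) for $k\mu_1$ near $t=0$, with $C_k$ independent of $\lambda$. By Theorem 1,
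$$c_0^2C_k^{-1}\Lambda(\mu_1)\le\Lambda(k\mu_1)\le\Lambda(\mu_1).$$
Hence $0<\Lambda(k\mu_0)<\infty$ for every $k>0$. Lemma 5 gives $0<\Lambda(\mu)<\infty$ for every $\mu\in\mathcal B$ with $\mu\asymp\mu_0$ near $0$.

Finally, let $f$ be regularly varying of index $p$. Then $p\ge1+\theta/N$ by (D). By Karamata's theorem, $g$ is regularly varying at $0$ with index $-p/(p-1)<-1$. So $\int_t^{t_1}g\asymp tg(t)$. ∎
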